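\documentclass[12pt]{article}

\usepackage{amsmath, amssymb, amsthm, fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Imp}{\mathit{Imp}}
\newcommand{\hook}{\upharpoonright}
\newcommand{\A}{\mathcal A}
\newcommand{\Ss}{\mathcal S}
\newcommand{\C}{\mathfrak C}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Col}{Col}

\title{Prescribing the Implicitly Constructible Universe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that the whole implicitly constructible universe $\Imp$ can be specified in advance. Every set-generic extension of $L$, and the $L(\mathbb R)$ of every such extension, is exactly the $\Imp$ of some model of ZFC. The theorem relativizes to $L[0^\#]$ and to $L[U]$. Thus $\Imp$ can be $L[c]$ for a Cohen real $c$, or Solovay's model, or a model in which $\omega_1$ is measurable. The proof develops a fine structure for the $\Imp$ hierarchy of these models.
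\end{abstract}

\section{Introduction}

Replacing explicit by implicit definability in G\"odel's construction of $L$ produces the \emph{implicitly constructible universe} of Hamkins and Leahy \cite{HL}.

\begin{definition}
Let $X$ be a transitive set. An \emph{$X$-sentence} is a first-order sentence $\varphi$ in $\in$ and a unary predicate $\dot A$, with parameters from $X$. A \emph{solution} of $\varphi$ is a set $A\subseteq X$ with $(X,\in,A)\models\varphi$. A set is \emph{implicitly definable} over $X$ if it is the only solution of some $X$-sentence.
\end{definition}

\begin{definition}
Start with $\Imp_0=\emptyset$, let $\Imp_{\alpha+1}$ consist of the sets implicitly definable over $\Imp_\alpha$, and take unions at limits. The union of all the levels is $\Imp$.
\end{definition}

Our starting point is the following.

\begin{proposition}[Hamkins and Leahy \cite{HL}; Groszek and Hamkins \cite{GH}]
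$\Imp$ is an inner model of $ZF$ lying between $L$ and $HOD$. Each of $\Imp\neq L$, $\Imp\neq HOD$, $\Imp^{\Imp}\neq\Imp$ and $\Imp\models\neg CH$ is consistent with $ZFC$, if $ZF$ is consistent.
\end{proposition}

Hamkins and Leahy asked how far $\Imp$ can be controlled by forcing, and whether it has a fine structure. For $HOD$ the first question has a complete answer: every countable model of $ZFC$ is the $HOD$ of a class-generic extension (see \cite{FHR}). We prove a theorem of this kind for $\Imp$, one that also covers models without choice.

Say that a model $N$ of $ZF$ \emph{is an $\Imp$} if $N=\Imp^W$ for some set-generic extension $W\models ZFC$ of $N$. Our main result (Theorem~\ref{thm-main}) is that $N$ is an $\Imp$ whenever $N$ lies in a set-generic extension of $L$ and satisfies $V=L(\mathcal P(\theta))$ for some ordinal $\theta$. The same holds over $L[0^\#]$ and over $L[U]$. In particular:
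\begin{enumerate}
\item Every set-generic extension of $L$ is an $\Imp$. (Theorem~\ref{thm-ZFC}.)
\item Solovay's $L(\mathbb R)$ is an $\Imp$, and so is a model of $V=L(\mathbb R)$ in which $\omega_1$ is singular. (Theorem~\ref{thm-LR}.)
\item Relative to a measurable cardinal, $\omega_1^{\Imp}$ can be measurable in $\Imp$. (Theorem~\ref{thm-meas}.)
\end{enumerate}
The three theorems of \cite{GH} follow from the first item. The other two items include the failure of choice in $\Imp$, which was left open there.

The models of \cite{HL} and \cite{GH} are built from generic objects that are the unique solutions of suitable sentences. That method cannot give $\Imp=L[c]$, because a unique solution over a constructible set, if it lies in $L[c]$, is constructible. We instead store information in the levels themselves, by choosing which constructible sets are \emph{missing} from $\Imp_{\kappa+1}$. The sets we use are uncountable relatives of Harrington's real that belongs to a countable arithmetical class without being implicitly definable (see Simpson \cite{Si}).

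Keeping unwanted sets out is harder. If $N$ is to fail choice, $\Imp$ must forget the order in which the sets of $N$ arrived. We arrange that they arrive at stages of different cofinalities, and we show that a later stage is sensitive to only finitely many cofinalities. This requires a level-by-level comparison of the $\Imp$ hierarchy with the Jensen hierarchy of $N$.

We do not know whether every countable model of $ZFC$ is the $\Imp$ of another, or whether $\Imp$ can satisfy the axiom of determinacy. The results of Carl, Schlicht and Welch \cite{CSW} on implicit definability in the presence of Woodin cardinals suggest that these questions need other methods.

\section{Preliminary Results and Notation}
\label{sec-prelim}

Let $\lambda>\omega$ be a limit ordinal. Then $\Imp_\lambda$ is transitive and closed under rudimentary functions and under $u\mapsto u^{<\omega}$. If a structure belongs to $\Imp_\lambda$, and $R$ is the only relation on it satisfying some first-order condition, then $R\in\Imp_\lambda$. We call this the \emph{uniqueness principle}. It applies, for instance, to satisfaction relations and to isomorphisms between initial segments of well-orders.

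\begin{definition}
A transitive set $v$ is \emph{coded} in $\Imp_\lambda$ if $(v,\in)$ is isomorphic to a structure in $\Imp_\lambda$. The least ordinal not coded in $\Imp_\lambda$ is $\Gamma(\lambda)$.
\end{definition}

We have $\lambda\leq\Gamma(\lambda)<|\lambda|^+$. The ordinal $\Gamma(\lambda)$ is closed under multiplication, and hence under G\"odel pairing. For transitive $u$, let $V_\zeta(u)$ be the $\zeta$th level of the cumulative hierarchy starting from $u$.

\begin{lemma}
\label{lemma-code}
Let $\lambda>\omega$ be a limit ordinal and let $u\in\Imp_\lambda$ be transitive.
\begin{enumerate}
\item Every level of the Jensen hierarchy over $u$ of height less than $\Gamma(\lambda)$ is coded in $\Imp_\lambda$.
\item Let $(D,E)\in\Imp_\lambda$ be extensional, and let $\pi$ collapse its well-founded part onto the transitive set $v$. Then $\pi\cap(D\times u)\in\Imp_\lambda$. Hence $v\cap\mathcal P(u)\subseteq\Imp_\lambda$.
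\item If $v$ is as in (2) and $\lambda=\beta+\zeta$ with $\zeta$ additively indecomposable, then $v\cap V_\zeta(\Imp_\beta)\subseteq\Imp_\lambda$.
\end{enumerate}
In particular, if $\kappa$ is an uncountable cardinal and $a\in\Imp_\kappa$ is a set of ordinals, then $L_\kappa[a]$ is a definable subset of $\Imp_\kappa$.
\end{lemma}

\begin{proof}
For (1), name the ordinals of the level by a well-order in $\Imp_\lambda$, and add names for $u$ and its members. Every element of the level is definable from these. So its theory is the only complete theory whose term model believes itself a level of the hierarchy over $u$, and has exactly the prescribed ordinals and members of $u$. Now apply the uniqueness principle.

For (2), $\pi\cap(D\times u)$ is the only $R\subseteq D\times u$ with the following property: $R(i,y)$ holds iff every $E$-predecessor of $i$ is related to a member of $y$, and every member of $y$ is related to a predecessor of $i$.

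For (3), call $\sigma$ a \emph{partial collapse} if its domain is closed under $E$-predecessors and $\sigma(i)=\{\sigma(j)\mid j\mathrel Ei\}$ throughout. By (2), choose $\beta'\in[\beta,\lambda)$ so that $(D,E)$ and $\sigma_0=\pi\cap(D\times\Imp_\beta)$ belong to $\Imp_{\beta'}$. For $\eta<\zeta$ we find a partial collapse $\sigma_\eta$, definable as a relation over $\Imp_{\beta'+\eta}$, whose range includes $v\cap V_\eta(\Imp_\beta)$. At a successor step, extend $\sigma_\eta$ to the points whose predecessors all lie in its domain. The new values are definable subsets of $\Imp_{\beta'+\eta}$. At a limit step, take the union of all partial collapses belonging to $\Imp_{\beta'+\eta}$. Since $\beta'+\eta<\lambda$, this proves (3).
\end{proof}

Our ground models are those generated by a set that $\Imp$ cannot avoid.

\begin{definition}
A set of ordinals $z$ is \emph{persistent} if $z\in\Imp_{\omega_2}$ holds in every set-generic extension of $L[z]$ in which $\sup z$ is countable.
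\end{definition}

The empty set is persistent, and further examples appear in Section~\ref{sec-examples}. Except in that section, we use the following notation.

We fix a persistent $z$ and put $M=L[z]$. We fix a model $N$ of $ZF$ inside a set-generic extension of $M$, with $z\in N$ and $N=L(\A)$, where $\A=\mathcal P(\theta)^N$. Increasing $\theta$ does not change $N$. So we may take $\theta$ to be an infinite $M$-cardinal, at least $\sup z$ and at least the size of the complete Boolean algebra of the extension. By the intermediate model theorem \cite[Lemma 15.43]{Jech},
\begin{equation}
\label{eq-ord}
\text{every set of ordinals in $N$ belongs to $L[a]$ for some $a\in\A$.}
\end{equation}
The set $\A$ is transitive, and its finite sequences are coded by its members.

Let $e:\omega\to\A$ be generic for $\Col(\omega,\A)$ over that extension. Then $N[e]=L[e]$ is a model of $ZFC$, so it has the form $M[G]$ with $G$ set-generic over $M$. Fix a regular $M$-cardinal $\theta_1$ so large that the poset for $G$ lies in $L_{\theta_1}[z]$ and $e\in L_{\theta_1}[z][G]=L_{\theta_1}[e]$. By homogeneity of $\Col(\omega,\A)$, the same $\theta_1$ works for every $e$ generic over $N$.

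We write $J_\delta$ and $N_\delta$ for the levels of the Jensen hierarchies over $z$ and over $\A$, indexed by their ordinal heights $\delta\geq\theta_1$. Every element of $N_\delta$ is definable there from ordinals and a member of $\A$. We call $\alpha$ \emph{admissible} if $J_\alpha$ is. For such $\alpha$, the sets $N_\alpha$ and $J_\alpha[G]=N_\alpha[e]$ are admissible, and
\begin{equation}
\label{eq-cap}
N\cap J_\alpha[G]=N_\alpha.
\end{equation}
Indeed, by induction on rank and $\Sigma_1$-collection, a set $y$ on the left is a subset of an element of $N_\alpha$. Some condition forces a name in $N_\alpha$ to equal $\check y$, and $y$ is recovered from that condition and that name.

Let $\Theta$ be the set of sentences true in all the structures $(N_\delta,\in,\A,z)$. It is a real of $N$, so $\Theta\in\A$. A \emph{$\Theta$-model} is a model of $\Theta$ that interprets $\A$ and $z$ correctly. We identify its well-founded part with a transitive set. By overspill, the standard ordinals of an ill-founded $\Theta$-model form an admissible ordinal (compare \cite{Ba}).

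From Jensen's fine structure theory \cite{Jensen, SZ} we use acceptability: if $\xi>\theta$ is a cardinal of $J_\delta$, then the bounded subsets of $\xi$ in $J_\delta$ lie in $J_\xi$. Such a $\xi$ is admissible. We also use the following form of soundness.

\begin{proposition}[Jensen]
\label{prop-fine}
Let $\xi$ be a limit ordinal with $\theta_1\leq|\xi|^M<\xi$. Let $\delta\geq\xi$ be its \emph{collapsing level}, the least limit ordinal such that $J_{\delta+\omega}$ contains a map from a smaller ordinal onto $\xi$. Then there are
\begin{itemize}
\item a cardinal $\xi'<\xi$ of $J_\delta$, and an ordinal $\rho\geq\xi$ that is either $\delta$ or a cardinal of $J_\delta$;
\item a partial surjection $f:\xi'\to\delta$ and an increasing sequence $\langle d_\tau\mid\tau<\rho\rangle$ with union $\dom f$, both definable over $J_\delta$,
\end{itemize}
such that:
\begin{enumerate}
\item each $f_\tau=f\cap(d_\tau\times\tau)$ belongs to $J_\delta$;
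\item if $d=d_\tau$, or $d=\dom f\cap\zeta$ with $\zeta<\xi'$, then $\{(i,j)\in d^2\mid f(i)\leq f(j)\}\in J_\delta$.
\end{enumerate}
\end{proposition}

Here $\xi'$ and $\rho$ are the projecta with $\rho_{n+1}(J_\delta)<\xi\leq\rho_n(J_\delta)$. The $\Sigma_1$ Skolem function of the $n$th reduct maps $\xi'$ onto $J_\rho$, and the iterated Skolem function maps $J_\rho$ onto $J_\delta$. The map $f$ is the ordinal-valued part of the composite, and $d_\tau$ is the part of $\dom f$ where the first map converges by stage $\tau$. Clauses (1) and (2) come from the amenability of the reduct and the definition of $\rho_{n+1}$.

Next we define the forcing. In $M$, let $\tau_n=\theta_1^{+(2n+1)}$, $\kappa_n=\tau_n^+$ and $\kappa_\omega=\sup_n\kappa_n$. For $\beta<\theta$, let $S_{n,\beta}$ be the set of $\alpha<\kappa_n$ of cofinality $\tau_n$ at which the canonical $\diamondsuit$-sequence for that cofinality guesses $\{\beta\}$. These sets are disjoint, stationary and definable over $J_{\kappa_n}$. Stationarily many ordinals of cofinality $\tau_n$ lie in none of them.

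Let $\mathbb C_{n,\beta}$ consist of the closed bounded subsets of $\kappa_n$ disjoint from $S_{n,\beta}$, ordered by end-extension (see \cite{AS}). Let $\mathbb C_n=\prod_{\beta<\theta}\mathbb C_{n,\beta}$ and $\mathbb C=\prod_n\mathbb C_n$, with full support in $M$. Let $H$ be $\mathbb C$-generic over $N[e]$, with generic clubs $C_{n,\beta}$.

\begin{definition}
For $I\subseteq\omega$, put
$$W_I=N[e]\big[\langle C_{n,\beta}\mid n\in I\ \&\ \beta\in e(n)\rangle\big].$$
Write $W$ for $W_\omega$ and $W_{m,k}$ for $W_{\omega\setminus[m,k)}$. The model $W_m$ uses the indices $n<m$.
\end{definition}

\begin{proposition}
\label{prop-force}\mbox{}
\begin{enumerate}
\item $W_m$ and $W_{m,k}$ are closed in $W$ under sequences of length less than $\kappa_m$.
\item $\mathbb C$ preserves cofinalities over $N[e]$.
\item If $\beta\notin e(n)$, then $S_{n,\beta}$ is stationary in $W$.
\item The trivial condition of $\mathbb C$ decides every statement about the models $W_I$ with parameters in $N[e]$.
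\end{enumerate}
\end{proposition}

\begin{proof}
In $M$, the poset $\mathbb C_n$ has size $\kappa_n$ and is ${<}\tau_n$-closed. Take an elementary submodel of size $\tau_n$, closed under shorter sequences, whose intersection with $\kappa_n$ is an ordinal $\alpha\notin\bigcup_\beta S_{n,\beta}$. A $\tau_n$-sequence generic over it has a lower bound, obtained by putting $\alpha$ on top of each coordinate. So $\mathbb C_n$ is ${<}\kappa_n$-distributive. Taking $\alpha\in S_{n,\beta}$ instead shows that the product of the coordinates other than $\beta$ keeps $S_{n,\beta}$ stationary.

Any product of later factors is ${\leq}\kappa_n$-closed, so it changes neither fact. Both facts also survive forcing of size less than $\kappa_n$, such as the forcing that adds $G$ and the earlier factors. This gives (3). It also shows that $\prod_{n\geq m}\mathbb C_n$ is ${<}\kappa_m$-distributive over $W_m$, and that $\prod_{m\leq n<k}\mathbb C_n$ is ${<}\kappa_m$-distributive over $W_{m,k}$. This gives (1).

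The same factorization preserves the regular cardinals below $\kappa_\omega$. If $\kappa_\omega^+$ became singular, a cofinal sequence of length less than some $\kappa_m$ would be added by a forcing of size less than $\kappa_\omega$, which is impossible. Since $|\mathbb C|=\kappa_\omega^+$, we have (2).

For (4), extend two given conditions to have the same maximum in each coordinate. Exchanging them is an isomorphism between the cones below them, and it leaves each $W_I$ unchanged.
\end{proof}

From here on, $\Imp$, $\Gamma$, cardinalities and cofinalities are computed in $W$. The following technical lemma says that a level of $\Imp$ cannot lie higher in the hierarchy of $N$ than the ordinals that $\Imp$ codes soon afterwards.

\begin{lemma}
\label{lemma-technical}
Suppose $\A\in\Imp_{\kappa_\omega+1}$. Let $\lambda\geq\kappa_\omega$ be a limit ordinal, let $\gamma=\Gamma(\lambda+\omega)$, and suppose $X=\Imp_{\lambda+n}\in N_\gamma$, where $n<\omega$. Let $\chi$ be an $X$-sentence such that:
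\begin{enumerate}
\item every member of $\Imp_{\lambda+n+1}$ is a solution of $\chi$;
\item the set $T$ of $X$-sentences $\varphi$ such that $\chi\wedge\varphi$ has a solution in $W$ belongs to $N$;
\item if $|\lambda|=\kappa_\omega$, then some $W_m$ contains all the solutions of $\chi$ in $W$.
\end{enumerate}
Then $\Imp_{\lambda+n+1}\in N_\gamma$.
\end{lemma}

Its proof occupies Section~\ref{sec-technical}.

\section{Putting $N$ inside $\Imp$}

Here we show that $e(n)$ can be read off from $\Imp_{\kappa_n+1}$. Fix $n$ and $\beta<\theta$, and abbreviate $\kappa_n$, $\tau_n$ and $S_{n,\beta}$ to $\kappa$, $\tau$ and $S$. We build a club $b\in M$ that is implicitly definable because $S$ is stationary, but is too generic to be implicitly definable for any other reason.

\begin{definition}
In $M$, we define sets $b_\alpha\subseteq\alpha$ for $\alpha\in S$, and a poset $P$, by simultaneous recursion.

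The conditions of $P$ are the closed bounded $c\subseteq\kappa$ such that $c\cap\alpha=b_\alpha$ whenever $\alpha\in S$ is a limit point of $c$. They are ordered by end-extension.

A club in $\alpha\leq\kappa$ is \emph{generic} if its closed proper initial segments belong to $P\cap J_\alpha$ and meet every dense open subset of $P\cap J_\alpha$ that is definable over $J_\alpha$ with parameters.

For $\alpha\in S$, let $b_\alpha$ be the $<_M$-least generic club in $\alpha$ such that $b_\alpha\cap\alpha'=b_{\alpha'}$ for all $\alpha'\in S\cap\alpha$ with $J_{\alpha'}\prec J_\alpha$. If there is none, let $b_\alpha=\emptyset$.
\end{definition}

The recursion is legitimate because $P\cap J_\alpha$ depends only on the $b_{\alpha'}$ with $\alpha'<\alpha$. It is definable over $J_\kappa$. The poset $P$ is ${<}\tau$-closed, since the members of $S$ have cofinality $\tau$. Call $\alpha$ \emph{correct} if $\alpha\in S$ and $J_\alpha\prec J_\kappa$.

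\begin{claim}
For every correct $\alpha$ the required generic club exists. Consequently $b=\bigcup\{b_\alpha\mid\alpha\text{ is correct}\}$ is a generic club in $\kappa$.
\end{claim}

\begin{proof}
We use induction on $\alpha$. The sets $b_{\alpha'}$ for correct $\alpha'<\alpha$ cohere. Let $\alpha^*$ be the supremum of these $\alpha'$. If $\alpha^*=\alpha$, their union is generic, by elementarity. The same reasoning applies at $\kappa$.

If $\alpha^*<\alpha$, the closure $c$ of their union is a condition. Indeed, if $\alpha^*\in S$, then $\alpha^*$ is itself correct, and $c\cap\alpha^*=b_{\alpha^*}$. Since $c$ is definable in $J_\kappa$ from $\alpha^*$, it lies in $J_\alpha$. The set $J_\alpha$ has size $\tau$ and is closed in $M$ under shorter sequences. So we can meet all the definable dense open sets below $c$ in $\tau$ steps.
\end{proof}

\begin{claim}
\label{claim-twin}
If $\psi$ is a $J_\kappa$-sentence with solution $b$, then $\psi$ has a solution $b'\neq b$ in $M[C_{n,\beta}]$.
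\end{claim}

\begin{proof}
Define forcing for $P$ by recursion on sentences, as Feferman does for arithmetic \cite{Fe}. A condition $c$ forces $\iota\in\dot A$ iff $\iota\in c$, and it forces a negation iff no extension forces the negated sentence. The other clauses are those of truth. For each formula this relation is definable over $J_\kappa$. Hence a generic club satisfies a sentence iff one of its initial segments forces it.

Take an initial segment of $b$ forcing $\psi$, and extend it to a condition $c_0$ that is not an initial segment of $b$. In $M[C_{n,\beta}]$, list the definable dense open sets in order type $\kappa$, and build a descending sequence $\langle c_i\mid i<\kappa\rangle$. Choose $c_{i+1}$ in the $i$th set, with a point of $C_{n,\beta}$ between $\max c_i$ and $\max c_{i+1}$. At a limit stage, take the closure of the union. It lies in $M$ by distributivity. Its maximum lies in $C_{n,\beta}$, hence outside $S$, so it is a condition. The union $b'$ of the sequence is as required.
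\end{proof}

\begin{claim}
$b\in\Imp_{\kappa+1}$ if and only if $\beta\notin e(n)$.
\end{claim}

\begin{proof}
Suppose $\beta\notin e(n)$. By persistence $z\in\Imp_\kappa$, so $J_\kappa$ and $P$ are definable over $\Imp_\kappa$. Consider the sentence saying that $\dot A$ is a club in $\kappa$ whose closed proper initial segments lie in $P$. Since $S$ is stationary in $W$, any solution $A$ has unboundedly many correct limit points $\alpha$. At each of them $A\cap\alpha=b_\alpha=b\cap\alpha$. So $b$ is the only solution.

Suppose $\beta\in e(n)$, so that $M[C_{n,\beta}]\subseteq W$. Let $K$ consist of $G$ and the first $n$ factors of $H$. It is generic over $M[C_{n,\beta}]$ for a poset in $J_\kappa$. The set $\Imp_\kappa$ is definable over $H(\kappa)^W=H(\kappa)^{W_n}$, and therefore over $J_\kappa[K]$.

If $b$ solves an $\Imp_\kappa$-sentence $\varphi$, this is thus a first-order fact about $(J_\kappa[K],\in,b)$, and some $q\in K$ forces it. That $q$ forces it is expressed by a $J_\kappa$-sentence $\psi$ true of $b$. The second solution of $\psi$ given by Claim~\ref{claim-twin} is a second solution of $\varphi$ in $W$.
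\end{proof}

Write $b^{n,\beta}$ for the club $b$. The sequence $\langle b^{n,\beta}\mid\beta<\theta\rangle$ belongs to $J_{\kappa_{n+1}}\subseteq\Imp_{\kappa_{n+1}}$, and
$$e(n)=\{\beta<\theta\mid b^{n,\beta}\notin\Imp_{\kappa_n+1}\}.$$
So $e(n)\in\Imp_{\kappa_{n+1}}$. With Lemma~\ref{lemma-code}, we obtain:

\begin{proposition}
\label{prop-lower}
$L_{\kappa_\omega}[a]\subseteq\Imp_{\kappa_\omega}$ for every $a\in\A$.
\end{proposition}

\section{Keeping $\Imp$ inside $N$}

The enumeration $e$ is definable in $W$ from the sequence of levels of $\Imp$. We must show that no single level reveals it.

\begin{claim}
\label{claim-sym}\mbox{}
\begin{enumerate}
\item If $X\in N$ is transitive, then every set implicitly definable over $X$ in $W$ belongs to $N$.
\item Let $\Psi$ be a sentence with parameters in $N$. Suppose $e\hook m$ forces over $N$ that $\Psi$ has the same truth value in all the models $W_{m,k}$, $k\geq m$. Then $e\hook m$ decides whether $W\models\Psi$.
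\end{enumerate}
\end{claim}

\begin{proof}
A unique solution in $W$ lies in $N[e]$, by Proposition~\ref{prop-force}(4). It is also unique there, so it lies in $N$ by homogeneity of $\Col(\omega,\A)$.

For (2), Proposition~\ref{prop-force}(4) lets us ignore conditions in $\mathbb C$. Suppose that extensions $s_0,s_1$ of $e\hook m$, of the same length $k$, force opposite answers. Take a generic $e_0\supseteq s_0$, and obtain $e_1$ by replacing $s_0$ with $s_1$. Then $N[e_0]=N[e_1]$. With the same $H$, the two enumerations give the same model $W_{m,k}$. Since $W=W_{m,m}$, this contradicts the hypothesis.
\end{proof}

\begin{claim}
\label{claim-base}
$\Imp_{\kappa_\omega}=\bigcup_{a\in\A}L_{\kappa_\omega}[a]$. Hence $\A\in\Imp_{\kappa_\omega+1}$ and $N\subseteq\Imp$.
\end{claim}

\begin{proof}
One inclusion is Proposition~\ref{prop-lower}. For the other, fix $m$. The models $W_{m,k}$ all have the same $H(\kappa_m)$. So $e\hook m$ decides all statements about $H(\kappa_m)^W$ with parameters in $N$.

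By induction, $\Imp_\alpha\in N$ for $\alpha<\kappa_m$: its members lie in $N$ by Claim~\ref{claim-sym}(1), and membership in it is such a statement. The same argument applies to the well-order of $\Imp_\alpha$ by stage, formula and parameters. Thus $\Imp_\alpha$ is coded by a bounded subset of $\kappa_m$ in $N$. By (\ref{eq-ord}) and condensation, it belongs to some $L_{\kappa_m}[a]$.
\end{proof}

We now prove, by induction on limit ordinals $\lambda\geq\kappa_\omega$, that
\begin{equation}
\label{eq-ind}
\Imp_\lambda\subseteq N_{\Gamma(\lambda)}.
\end{equation}
This holds at $\kappa_\omega$ by Claim~\ref{claim-base}, and it passes to limits of limit ordinals. Assume it holds at $\lambda$, and put
$$Y=\Imp_\lambda,\qquad\mu=|\lambda|,\qquad\gamma_0=\Gamma(\lambda),\qquad\gamma=\Gamma(\lambda+\omega).$$

\begin{claim}
\label{claim-limit}
$\gamma_0<\gamma$ and $Y\in N_\gamma$. If $\lambda>\kappa_\omega$ and $\lambda=\beta+\zeta$ with $\zeta$ additively indecomposable, then $Y=N_{\gamma_0}\cap V_\zeta(\Imp_\beta)$.
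\end{claim}

\begin{proof}
If $\lambda=\kappa_\omega$, then $\gamma_0=\kappa_\omega$ and $Y$ is definable over $N_{\kappa_\omega}$, so we are done. Let $\lambda>\kappa_\omega$. The equation follows from (\ref{eq-ind}) and Lemma~\ref{lemma-code}. Since $\gamma$ is closed under multiplication, the equation gives $Y\in N_\gamma$ once we know that $\gamma_0<\gamma$.

Let $(D,E)\in Y$ be a $\Theta$-model, with collapse $\pi$. Suppose its standard ordinals included all of $\gamma_0$. Then $Y\subseteq\ran\pi$. By Lemma~\ref{lemma-code}(2), the set
$$\Delta=\{i\in D\mid\neg(\pi^{-1}(i)\mathrel Ei)\}$$
would belong to $Y$. So $\Delta=\pi(i_0)$ for some $i_0$, and $i_0\in\Delta$ iff $i_0\notin\Delta$.

Hence the standard ordinals of $(D,E)$ have order type less than $\gamma_0$. By the uniqueness principle they form a set in $Y$. It follows that $Y$ correctly identifies its well-founded $\Theta$-models. The pairs consisting of such a model and one of its ordinals are prewellordered by order type, definably over $Y$. This prewellorder has length $\gamma_0$, by Lemma~\ref{lemma-code}(1). So $\gamma_0$ is coded in $\Imp_{\lambda+\omega}$.
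\end{proof}

Call a set \emph{small in $J_\xi$} if $J_\xi$ contains a partial map from an ordinal less than $\mu$ onto it.

\begin{claim}
\label{claim-cover}
There is a family $\mathcal F\subseteq Y$, definable over $Y$, such that:
\begin{enumerate}
\item if $y\in\mathcal F$, then $\mathcal P(y)^N\subseteq Y$;
\item there are a finite product $D$ of regular cardinals $\leq\mu$, ordered coordinatewise, and an increasing family $\langle y_d\mid d\in D\rangle\in W$ of members of $\mathcal F$ with union $Y$.
\end{enumerate}
\end{claim}

\begin{proof}
If $\lambda=\kappa_\omega$, take $\mathcal F=Y$, $D=\omega$ and $y_n=L_{\kappa_n}[e(0),\dots,e(n)]$. Clause (1) follows from (\ref{eq-ord}).

Let $\lambda>\kappa_\omega$. Let $\mathcal F$ consist of the ranges of partial maps in $Y$ defined on $\zeta\times\A$ for some $\zeta<\mu$. By (\ref{eq-cap}), the subsets of $\zeta\times\A$ in $N$ lie in $N_\mu$. So (1) follows from Lemma~\ref{lemma-code}.

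For (2), we first show that each limit ordinal $\xi\in[\mu,\mu^+)$ is the union of an increasing family of sets small in $J_\xi$, indexed by a finite product of limit ordinals below $\mu^+$. For $\xi=\mu$, use the ordinals below $\mu$. For $\xi>\mu$, apply Proposition~\ref{prop-fine}, and by induction let $\langle a_d\rangle$ be such a family for $\xi'$. By acceptability, the maps $f_\tau\cap(\xi'\times\zeta)$ for $\zeta<\xi$ lie in $J_\xi$. So the sets $f_\tau[a_d]\cap\zeta$, indexed by $(d,\tau,\zeta)$, work for $\xi$.

Let $\langle a_d\rangle$ be such a family for $\gamma_0$. Let $F:\gamma_0\times\A\to N_{\gamma_0}$ be the canonical surjection, whose restrictions to the sets $\zeta\times\A$, $\zeta<\gamma_0$, lie in $N_{\gamma_0}$. The sets $F[a_d\times\A]\cap\Imp_\beta$, for $\beta<\lambda$, have union $Y$. They belong to $\mathcal F$ by Lemma~\ref{lemma-code}(2), since the witnessing maps lie in $N_{\gamma_0}$ and are subsets of elements of $Y$. Finally, thin each factor of the index set to a cofinal subset of regular order type.
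\end{proof}

\begin{claim}
\label{claim-chi}
If $X=\Imp_{\lambda+n}$ belongs to $N$, then some $X$-sentence $\chi$ satisfies conditions (1)--(3) of Lemma~\ref{lemma-technical}.
\end{claim}

\begin{proof}
First, there is a partial surjection $s:Y\to X$ definable over $X$. For $n=0$ take the identity. Given $s$ for $X$, use it to code the $X$-sentences by members of $Y$. If $A\in X'=\Imp_{\lambda+n+1}$, then the set of codes of sentences true of $A$ is also implicitly definable over $X$. So satisfaction for the structures $(X,\in,A)$ is definable over $X'$. Now send a code to the unique solution in $X'$ of its sentence, when there is one.

Let $\chi$ say that $s^{-1}[\dot A]\cap y\in Y$ for every $y\in\mathcal F$. Every subset of $X$ in $N$ is a solution of $\chi$. So condition (1) holds, by Claim~\ref{claim-sym}(1).

Write $D=D_0\times D_1$, where $D_0$ collects the factors below $\kappa_\omega$ and $D_1$ those above. Choose $m$ with $|D_0|<\kappa_m$. Let $A\in W$ be a solution of $\chi$, and put $A_d=s^{-1}[A]\cap y_d\in N$. If $\mu=\kappa_\omega$, then $D=D_0$, so $A\in W_m$ by Proposition~\ref{prop-force}(1). This is condition (3).

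In general, we show that $A\in W_{m,k}$ for every $k\geq m$. The model $W$ is contained in an extension of $W_{m,k}$ by a poset of size less than $\kappa_\omega$. Fix $d_0\in D_0$. For each $d_1\in D_1$, some condition in the generic filter decides the value of $A_{(d_0,d_1)}$. Every subset of $D_1$ of size at most $\kappa_\omega$ is bounded, so a single condition does this for cofinally many $d_1$. Hence $\bigcup_{d_1}A_{(d_0,d_1)}\in W_{m,k}$. By Proposition~\ref{prop-force}(1), the union over $d_0$ also lies in $W_{m,k}$. That union is $s^{-1}[A]$, so $A\in W_{m,k}$.

Increasing $m$ preserves this conclusion, so we may assume that $e\hook m$ forces it. By Claim~\ref{claim-sym}(2), $e\hook m$ decides for each $\varphi$ whether $\chi\wedge\varphi$ has a solution in $W$. Therefore $T\in N$.
\end{proof}

Starting from Claim~\ref{claim-limit}, and applying Claim~\ref{claim-chi} and the technical lemma at each step, we get $\Imp_{\lambda+n}\in N_\gamma$ for all $n$. This is (\ref{eq-ind}) at $\lambda+\omega$. So $\Imp\subseteq N$, and with Claim~\ref{claim-base} we have established our main result.

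\begin{theorem}
\label{thm-main}
Let $z$ be persistent. Let $N$ be an inner model of $ZF$ in a set-generic extension of $L[z]$, such that $z\in N$ and $N=L(\mathcal P(\theta)^N)$ for some $\theta$. Then there is a model $W$ of $ZFC$, set-generic over both $L[z]$ and $N$, such that
$$\Imp^W=N.$$
Moreover, in $W$, every sufficiently large limit ordinal $\lambda=\beta+\zeta$, with $\zeta$ additively indecomposable, satisfies $\Imp_\lambda=N_{\Gamma(\lambda)}\cap V_\zeta(\Imp_\beta)$.
\end{theorem}

The genericity of $W$ follows from the intermediate model theorem, since $N[e]\subseteq W\subseteq N[e][H]$.

\section{Realizing Particular Models}
\label{sec-examples}

Take $z=\emptyset$. A set-generic extension of $L$ satisfies $V=L(\mathcal P(\theta))$ for large $\theta$. Conversely, an inner model of $ZFC$ in such an extension is again such an extension. This determines the possibilities for $\Imp$ when it satisfies choice.

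\begin{theorem}
\label{thm-ZFC}
A model of $ZFC$ is the $\Imp$ of a set-generic extension of $L$ if and only if it is itself a set-generic extension of $L$.
\end{theorem}

So every sentence that can be forced over $L$ by a set can hold in $\Imp$. For example, let $N$ be the extension of $L$ by $\aleph_2$ Cohen reals. Then in $W$ we have $\Imp\models\neg CH$ and $\Imp^{\Imp}=L\neq\Imp$, and also $e\in HOD\setminus\Imp$.

Next, let $N$ be the $L(\mathbb R)$ of the L\'evy collapse of an inaccessible cardinal of $L$ \cite{So}. Alternatively, let $N$ be the $L(\mathbb R)$ of the Feferman--L\'evy model over $L$ (see \cite{Jech}), so that $\omega_1^N=\aleph_\omega^L$. Theorem~\ref{thm-main} applies to both.

\begin{theorem}
\label{thm-LR}
If an inaccessible cardinal is consistent, then it is consistent with $ZFC$ that $\Imp$ satisfies $V=L(\mathbb R)$, $DC$, and ``every set of reals is Lebesgue measurable and has the Baire and perfect set properties.'' If $ZF$ is consistent, then it is consistent with $ZFC$ that $\Imp$ satisfies $V=L(\mathbb R)$ and ``$\omega_1$ is singular.''
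\end{theorem}

To go beyond $L$ we need other persistent sets. The real $0^\#$ is one (compare \cite{HL, CSW}). It is the only real $y$ that satisfies the $\Pi^1_2$ definition of $0^\#$ in $L_{\omega_1}[y]$. So the uniqueness principle puts the theory of $(L_{\omega_1}[0^\#],\in,0^\#)$, with ordinal parameters, into $\Imp_{\omega_1+\omega}$.

Similarly, let $U$ be a normal measure on $\kappa$ in $L[U]$, and let $z\subseteq(\kappa^+)^{L[U]}$ satisfy $L[z]=L[U]$. Work in a generic extension in which $(\kappa^+)^{L[U]}$ is countable. Suppose $U'\in L_{\omega_1}[U']$ is a normal measure on $\kappa$ there. By condensation it is a normal measure in $L[U']$, so Kunen's uniqueness theorem \cite{Ku} gives $U'=U\cap L[U]$. As before, the theory of $(L_{\omega_1}[U],\in,U)$ with ordinal parameters lies in $\Imp_{\omega_1+\omega}$. Hence $z$ is persistent.

Let $g$ be $\Col(\omega,{<}\kappa)$-generic over $L[U]$, and let $N=L(z,\mathbb R^{L[U][g]})$. Then $N=L(\mathcal P(\theta)^N)$ for $\theta=(\kappa^+)^{L[U]}$. Each set of ordinals in $N$ lies in some $L[U][g\hook\alpha]$ with $\alpha<\kappa$. So, as in Jech's model \cite{Jech68}, $U$ generates a $\kappa$-complete ultrafilter on $\kappa=\omega_1^N$ in $N$. Applying Theorem~\ref{thm-main} once more gives:

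\begin{theorem}
\label{thm-meas}
If a measurable cardinal is consistent, then so is $ZFC+(\Imp\models\text{``$\omega_1$ is measurable''})$.
\end{theorem}

\section{Proof of the Technical Lemma}
\label{sec-technical}

We keep the notation of Lemma~\ref{lemma-technical}, and put $\Ss=\Imp_{\lambda+n+1}$ and $\mu=|\lambda|$. Our goal is $\Ss\in N_\gamma$.

If $A$ is the only solution of $\varphi$, then for $y\in X$,
\begin{equation}
\label{eq-bits}
y\in A\iff(\varphi\wedge y\notin\dot A)\notin T,\qquad y\notin A\iff(\varphi\wedge y\in\dot A)\notin T.
\end{equation}
Conversely, let $A$ solve $\chi\wedge\varphi$ and satisfy both left-to-right implications in (\ref{eq-bits}). Then $A$ is the only solution of $\chi\wedge\varphi$. In particular, $\Ss\in N$.

Choose a cardinal $\xi\geq\mu$ of $J_\gamma$ and a limit ordinal $\eta\in(\xi,\gamma)$ such that $|\eta|=\xi$ in $J_\gamma$, and $N_\eta$ contains $X$ and a surjection from $\xi\times\A$ onto $X$. Note that $\gamma<\mu^+$.

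The plan is to characterize a level of $N$ containing $\Ss$ by a first-order condition. The difficulty is to exclude ill-founded models.

\begin{definition}
A \emph{candidate} is a $\Theta$-model $\C$ whose well-founded part contains $N_\eta$ as an element, and in which every element is definable from parameters in $N_\eta\cup\{N_\eta\}$. A \emph{test} is a first-order statement, with such parameters, about the two-sorted structure consisting of $\C$ and the family $\Ss$ of subsets of $X$.
\end{definition}

\begin{claim}
\label{claim-test}
If $N_\delta$ is, up to isomorphism, the only candidate passing some test, then $\delta<\gamma$.
\end{claim}

\begin{proof}
By Lemma~\ref{lemma-code}, $\Imp_{\lambda+\omega}$ contains a code for $N_{\eta+\omega}$ together with the corresponding copy of $\Ss$. It also contains $\Theta$. A candidate is the term model of its own theory with constants for $N_\eta\cup\{N_\eta\}$. Being the theory of a candidate that passes the test is a first-order condition over these objects and their finite sequences. By the uniqueness principle the theory of $N_\delta$ lies in $\Imp_{\lambda+\omega}$, and it codes $\delta$.
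\end{proof}

If $\delta\geq\eta$ and $J_{\delta+\omega}$ contains a partial map from $\xi$ onto $\delta$, then $N_{\delta+\omega}$ is a candidate, since the least such map is definable.

\begin{claim}
\label{claim-uncountable}
Suppose $\cf\xi>\omega$. Let $\nu>\eta$ be such that $J_\nu\models ZF^-+$ ``$\xi$ is the largest cardinal.'' If $\Ss\in N_\nu$, then $\Ss\in N_\gamma$.
\end{claim}

\begin{proof}
Call a surjection $f:\xi\to\delta$ \emph{certified} if for each $\zeta<\xi$ there is $r:\zeta\to\xi$ in $J_\xi$ with
$$f(i)<f(j)\iff r(i)<r(j)\qquad(i,j<\zeta).$$
Every such surjection in $J_\nu$ is certified, by acceptability and the admissibility of $\xi$. Also, for cofinally many limit $\delta<\nu$, there is a surjection from $\xi$ onto $\delta$ in $J_{\delta+\omega}$.

Let $\delta>\eta$ be the least limit ordinal such that $\Ss\in N_\delta$ and $J_{\delta+\omega}$ contains a certified surjection onto $\delta$. Test whether a candidate has a largest limit ordinal answering to this description. If it does, it is well-founded. Indeed, a descending sequence of its ordinals would give one below that limit ordinal. This would lie in $f[\zeta]$ for some $\zeta<\xi$, and $r$ would turn it into a descending sequence in $\xi$. So only $N_{\delta+\omega}$ passes, and $\delta<\gamma$.
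\end{proof}

If $\xi=\mu$ and $\cf\mu>\omega$, then $\Ss\in N_{\mu^+}$ by (\ref{eq-cap}), and Claim~\ref{claim-uncountable} finishes the proof. In the remaining cases we will cover $\xi$ by countably many small sets.

Let $\bar\xi$ be a cardinal of $J_\gamma$ with $\mu<\bar\xi\leq\xi$, and take $\delta,\xi',\rho,f$ from Proposition~\ref{prop-fine} for $\bar\xi$. Then $\delta\geq\gamma$. The \emph{collapse test} for $\bar\xi$ says that the candidate has a largest limit ordinal, that this ordinal exceeds $\bar\xi$ and is its collapsing level, and that the conclusion of Proposition~\ref{prop-fine} holds with this same $\xi'$. The candidate $N_{\delta+\omega}$ passes it, and no other well-founded candidate does.

\begin{claim}
\label{claim-omega}
$\cf\xi'=\omega$. In every candidate $\C$ passing the collapse test, the linear order $\rho^\C$ has cofinality $\omega$.
\end{claim}

\begin{proof}
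Let $\xi^*\leq\bar\xi$ be the successor of $\xi'$ in $J_\delta$. It is determined by $J_{\bar\xi}$, so $\C$ computes it correctly. In $\C$ it is regular in the collapsing level. Therefore
$$\tau\longmapsto\sup(\xi^*\cap\ran f^\C_\tau)$$
is a monotone cofinal map from $\rho^\C$ into $\xi^*$. So $\cf\rho^\C=\cf\xi^*$.

Suppose that $\xi'$ or $\xi^*$ has uncountable cofinality. Then every countable subset of $\dom f^\C$ lies in one of the sets $d$ of Proposition~\ref{prop-fine}(2). In $\C$, the preorder induced on $d$ belongs to $J_{\bar\xi}$ and has a rank function there. So this preorder is really well-founded. It follows that every candidate passing the test is well-founded. Claim~\ref{claim-test} then gives $\delta<\gamma$, a contradiction.
\end{proof}

When $\xi>\mu$, let $\delta$ from now on be the collapsing level of $\xi$. Let $\nu$ be the successor of $\xi$ in $J_\delta$, or $\nu=\delta$ if there is none. Then $\nu>\eta$.

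\begin{claim}
\label{claim-countable}
If $\cf\xi=\omega$, put $\iota=\xi$. If $\cf\xi>\omega$ and $\xi>\mu$, put $\iota=\nu$. In both cases $\cf\mu=\omega$, and $\xi$ is the union of countably many sets that are small in $J_\iota$.
\end{claim}

\begin{proof}
If $\xi=\mu$, this is clear. Otherwise, iterating $\bar\xi\mapsto\xi'$ gives a finite descending sequence of cardinals of $J_\gamma$ from $\xi$ to $\mu$. By Claim~\ref{claim-omega}, all its terms after the first have cofinality $\omega$.

We climb back up this sequence. Suppose $\xi'=\bigcup_ku_k$, with each $u_k$ small in $J_{\xi'}$. Then $\bar\xi$ is the union of the sets $f_\tau[u_k]\cap\bar\xi$, where $\tau$ runs through a countable cofinal subset of $\rho$. For $\bar\xi=\xi$, these sets are small in $J_\nu$, by acceptability. If $\cf\bar\xi=\omega$, intersect them with the terms of an $\omega$-sequence cofinal in $\bar\xi$. The resulting sets are small in $J_{\bar\xi}$.
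\end{proof}

Let $\alpha$ be the least admissible ordinal above $\eta$ and $\iota$.

\begin{claim}
\label{claim-game}
There is a $\Sigma_1$ formula $\sigma$, with parameters in $N_\eta\cup\{\iota\}$, such that $\Ss=\{A\in N_\alpha\mid N_\alpha\models\sigma(A)\}$.
\end{claim}

\begin{proof}
If $\mu=\kappa_\omega$, let $W'$ be the model $W_m$ of hypothesis (3), and let $\mathbb C'=\prod_{k<m}\mathbb C_k$. Otherwise let $W'=W$ and $\mathbb C'=\mathbb C$. Let $H'$ be the corresponding part of $H$. Since $\mu$ is singular, in both cases $\mathbb C'\in N_\mu$ and $W'=L[x]$ for a bounded $x\subseteq\mu$. So the bounded subsets of $\mu$ in $W'$ lie in $L_\mu[x]$. The cover $\langle u_k\mid k<\omega\rangle$ of Claim~\ref{claim-countable} lies in $W'$, by Proposition~\ref{prop-force}(1).

Using $e$, we have a surjection from $\xi$ onto $X$. A solution of $\chi\wedge\varphi$, together with Skolem functions, can therefore be coded by one function from $\xi$ to $\xi$ satisfying a universal condition. Thus $\varphi$ determines, uniformly, a set of \emph{forbidden} finite partial functions on $\xi$, and $\varphi\in T$ iff some $h:\xi\to\xi$ in $W'$ includes no forbidden function.

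Consider the following game. In round $r$, Player I plays a set $a_r\subseteq\xi$ that is small in $J_\iota$, and a pair $(j,k)$ of integers with $j\leq r$. Player II answers with two functions in $L_\iota[x]$,
$$c_r:a_r\to\omega\qquad\text{and}\qquad h_r:c_j^{-1}(k)\to\xi.$$
She loses as soon as $h_0\cup\dots\cup h_r$ fails to be a function or includes a forbidden one. Otherwise she wins.

Suppose $h$ witnesses $\varphi\in T$. Player II lets $c_r(i)$ be the least $k$ with $h(i)\in u_k$, and she lets $h_r$ be the restriction of $h$. These moves are images of bounded subsets of $\mu$ under maps in $J_\iota$. So they are legal, and she wins. Conversely, suppose she has a winning strategy in $W'$. Let Player I list all the $u_k$ and all the pairs. Her answers then form a total function witnessing $\varphi\in T$.

The game is open for Player I, so $\varphi\notin T$ iff he has a winning strategy. The set of positions belongs to the admissible set $N_\alpha[e,H']$, and his winning positions are generated by a positive first-order induction. By Gandy's theorem \cite{Ba}, the complement of $T$ is $\Sigma_1$ over $N_\alpha[e,H']$.

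Since $T\in N$, some condition in $\Col(\omega,\A)\times\mathbb C'$ forces this formula to define the complement of $\check T$. Forcing for $\Sigma_1$ statements is $\Sigma_1$ over an admissible set. So the complement of $T$ is $\Sigma_1$ over $N_\alpha$, with the stated parameters. By (\ref{eq-bits}) and $\Delta_1$-separation, $\Ss\subseteq N_\alpha$. By $\Sigma_1$-collection, the description of $\Ss$ following (\ref{eq-bits}) is $\Sigma_1$.
\end{proof}

Say that a level of a candidate is \emph{complete} if it contains every $A\in\Ss$ and satisfies $\sigma(A)$ for each of them. Two observations, in the spirit of Spector's boundedness arguments, finish the proof. If $\beta\leq\alpha$ and $N_\beta$ is complete, then $\Ss$ is definable over $N_\beta$. If a candidate is ill-founded and $\iota$ is one of its standard ordinals, then its well-founded part includes $N_\alpha$, so all its nonstandard levels are complete.

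\bigskip

\noindent\emph{Case 1: $\cf\xi=\omega$.} Let $\beta$ be least such that $\eta<\beta\leq\alpha$ and $N_\beta$ is complete. The hull of $N_\eta\cup\{N_\eta\}$ in $N_\beta$ contains every member of $\Ss$, since each is the unique solution of an $X$-sentence. By minimality, this hull collapses to $N_\beta$. So $N_\beta$ is a candidate.

Test whether a candidate is complete while none of its proper levels above $\eta$ is. Ill-founded candidates fail, so only $N_\beta$ passes. Therefore $\beta<\gamma$, and $\Ss\in N_\gamma$.

\bigskip

\noindent\emph{Case 2: $\cf\xi>\omega$ and $\xi>\mu$.} Let $\C$ pass the collapse test for $\xi$, and let $\nu^\C$ be its version of $\nu$. We first show that $\nu^\C=\nu$.

Each ordinal of $\C$ in $[\xi,\nu^\C)$ is the range of a certified surjection, as in Claim~\ref{claim-uncountable}. So $\nu^\C$ is standard. Since $\xi$ is the largest cardinal of $J_{\nu^\C}$, we have $\nu^\C\leq\nu$.

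Suppose $\nu^\C<\nu$. Then $J_\delta$ contains a surjection $g:\xi\to J_{\nu^\C}$. The maps $f^\C_\tau\cap(\xi'\times\xi)$ lie in $J_{\nu^\C}$, and by Claim~\ref{claim-omega} the ranges of countably many of them cover $\xi$. Since $\cf\xi>\omega$, these countably many lie in $g[\zeta]$ for some $\zeta<\xi$. But then $(i,j)\mapsto g(i)(j)$ gives a partial map in $J_\delta$ from $\zeta\times\xi'$ onto $\xi$. This is impossible, because $\xi$ is a cardinal of $J_\delta$.

So $\nu^\C=\nu$. Hence $\C$ can define the parameter $\iota=\nu$, and if $\C$ is ill-founded, its well-founded part includes $N_\alpha$.

If $\delta<\alpha$, an ill-founded $\C$ would see that the collapsing level of $\xi$ is the standard ordinal $\delta$. This cannot be its largest limit ordinal. So only $N_{\delta+\omega}$ would pass the collapse test, contradicting $\delta\geq\gamma$. Thus $\delta\geq\alpha$.

Suppose $\delta=\alpha$ and $\Ss\notin N_\alpha$. Add to the collapse test the requirement that no level below the largest limit ordinal is complete. Then $N_{\delta+\omega}$ passes and every ill-founded candidate fails. Again this contradicts $\delta\geq\gamma$.

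We conclude that $\delta\geq\alpha$, and that either $\Ss\in N_\alpha$ or $\delta>\alpha$. In particular $\nu$ is a successor cardinal of $J_\alpha$, so $J_\nu\models ZF^-$. Let
$$Q=\{(\varphi,y)\mid\varphi\text{ has exactly one solution in $\Ss$, and $y$ belongs to it}\}.$$
Using a surjection in $J_\nu[G]$, regard $Q$ as a subset of $\xi$. If $\Ss\in N_\alpha$, then $Q$ has a nice name in $J_\alpha$. Otherwise $Q$ is definable over $J_\alpha[G]$, by Claim~\ref{claim-game}, so it has a nice name definable over $J_\alpha$. In both cases the name belongs to $J_\delta$.

This name is coded by a subset of $\xi$, so by acceptability it lies in $J_\nu$. By (\ref{eq-cap}), $Q\in N_\nu$. Since $\Ss$ is the set of sections of $Q$, we have $\Ss\in N_\nu$. Claim~\ref{claim-uncountable} now gives $\Ss\in N_\gamma$, and Lemma~\ref{lemma-technical} is proved. \qed

\begin{thebibliography}{99}

\bibitem{AS} U. Abraham and S. Shelah, Forcing closed unbounded sets, \emph{J. Symbolic Logic} 48 (1983), 643--657.

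\bibitem{Ba} J. Barwise, \emph{Admissible Sets and Structures}, Springer, 1975.

\bibitem{CSW} M. Carl, P. Schlicht and P. Welch, Recognizable sets and Woodin cardinals: computation beyond the constructible universe, \emph{Ann. Pure Appl. Logic} 169 (2018), 312--332.

\bibitem{Fe} S. Feferman, Some applications of the notions of forcing and generic sets, \emph{Fund. Math.} 56 (1965), 325--345.

\bibitem{FHR} G. Fuchs, J. D. Hamkins and J. Reitz, Set-theoretic geology, \emph{Ann. Pure Appl. Logic} 166 (2015), 464--501.

\bibitem{GH} M. J. Groszek and J. D. Hamkins, The implicitly constructible universe, \emph{J. Symbolic Logic} 84 (2019), 1403--1421.

\bibitem{HL} J. D. Hamkins and C. Leahy, Algebraicity and implicit definability in set theory, \emph{Notre Dame J. Formal Logic} 57 (2016), 431--439.

\bibitem{Jech68} T. Jech, $\omega_1$ can be measurable, \emph{Israel J. Math.} 6 (1968), 363--367.

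\bibitem{Jech} T. Jech, \emph{Set Theory}, third millennium edition, Springer, 2003.

\bibitem{Jensen} R. B. Jensen, The fine structure of the constructible hierarchy, \emph{Ann. Math. Logic} 4 (1972), 229--308.

\bibitem{Ku} K. Kunen, Some applications of iterated ultrapowers in set theory, \emph{Ann. Math. Logic} 1 (1970), 179--227.

\bibitem{SZ} R. Schindler and M. Zeman, Fine structure, in \emph{Handbook of Set Theory}, Springer, 2010, 605--656.

\bibitem{Si} S. G. Simpson, Implicit definability in arithmetic, \emph{Notre Dame J. Formal Logic} 57 (2016), 329--339.

\bibitem{So} R. M. Solovay, A model of set-theory in which every set of reals is Lebesgue measurable, \emph{Ann. of Math.} 92 (1970), 1--56.

\end{thebibliography}

\end{document}
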